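\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defin}[theorem]{Definition}
\newcommand{\Proof}{\medskip\noindent{\it Proof --- }}
\newcommand{\qed}{\hfill\rule{2mm}{2mm}\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathbb W}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fe}{\mathfrak e}
\newcommand{\su}{\mathsf u}
\newcommand{\sv}{\mathsf v}
\newcommand{\sm}{\mathsf m}
\newcommand{\mc}{\mathcal}
\newcommand{\Cov}{\operatorname{Cov}}

\title{\bf Asymptotic expansion of the sinh-model partition function\\ for all scaling exponents and non-convex potentials}
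\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We obtain the all-order large-$N$ expansion of the partition function of the sinh model with scale $T=N^\alpha$, for every $\alpha>0$, every $\beta>0$ and every off-critical smooth potential, convex or not. It follows from a single formula which holds uniformly for $T\gg\ln N$, in particular across the transition at $T\asymp N$. At this transition and for $\beta=1$, the bulk and edge contributions are given by the Euler and MacMahon products. Each gap in the support of the equilibrium measure produces an oscillatory term of size $N^\alpha$. The proof combines the FKG inequality, a decomposition of the free energy over windows of consecutive particles, and an inversion of the master operator by the maximum principle.
\end{abstract}

\section*{An opening discussion}

This paper deals with the multiple integral
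\[
Z_N[V]=\int_{\R^N}\prod_{a<b}^N\Big\{\sinh[\pi\omega_1T(\lambda_a-\lambda_b)]\,\sinh[\pi\omega_2T(\lambda_a-\lambda_b)]\Big\}^{\beta}\prod_{a=1}^Ne^{-NTV(\lambda_a)}\,\dd^N\lambda ,
\]
where $\omega_1,\omega_2,\beta>0$ are fixed and $T$ grows with $N$. Integrals of this shape come from the quantum separation of variables. Borot, Guionnet and Kozlowski \cite{BGK} expanded $\ln Z_N[V]$ up to $o(1)$ for $\beta=1$, strictly convex $V$ and $T=N^\alpha$ with $0<\alpha<1/6$. They expected their expansion to persist for $\alpha<1$ and a different regime to set in beyond that value. They also left open the case of non-convex potentials.

{\bf Our purpose is to expand $\ln Z_N[V]$ to all orders with no restriction on $\alpha>0$ or $\beta>0$, and with convexity replaced by an off-criticality condition which allows any number of cuts.}

Section \ref{S1} recalls earlier work and Section \ref{S2} states the results. The first part of the proof, in Section \ref{S3}, shows that the free energy of a convex potential is a sum of local terms. The second part, in Section \ref{S4}, expands these terms when $T/N\to0$. The third part, in Section \ref{S5}, reduces non-convex potentials to convex ones. The appendix lists the classical facts that we use.

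\section{Introduction}\label{S1}

\subsection{From $\beta$-ensembles to the sinh model}

For $\beta$-ensembles with a one-cut equilibrium measure, the Schwinger--Dyson equations yield an expansion in powers of $1/N$ \cite{APS,BG1}. With several cuts, the sum over the numbers of particles in each cut adds a bounded oscillatory term, described by a theta function \cite{BG2}. These results extend to mean-field interactions with a logarithmic singularity \cite{BGK0}, which corresponds here to a fixed $T$.

When $T\to\infty$, the master operator of the Schwinger--Dyson equations depends on $N$. In \cite{BGK} it is inverted through a $2\times2$ Riemann--Hilbert problem. Each inversion costs a power of $T$, and this is the origin of the bound $\alpha<1/6$. For $\beta\ne1$ the answer of \cite{BGK} is relative to a Gaussian integral whose asymptotics were not determined. Later work \cite{DK,Wang} concerns the Lukyanov integral, for which $\beta=1$, $T\asymp\ln N$ and the potential depends on $N$. At the scale $T\asymp N$, the quadratic potential with $\beta=1$ is exactly solvable and is related to Stieltjes--Wigert polynomials \cite{DT,Fo,TK}.

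\subsection{The one-dimensional Coulomb gas}

At large distance $\ln|\sinh r|$ grows like $|r|$, the Coulomb potential of the line. Once the particles are ordered, this potential becomes a sum of one-body terms. This observation underlies the classical work on one-dimensional jellium \cite{Ba,Ku,BL}; see \cite{Du} for inhomogeneous backgrounds. We start from the same observation. What remains of the interaction is singular, and each particle feels about $N/T$ others when $T\ll N$. It is, however, convex.

Convexity in ordered coordinates has been used for log and Riesz gases in \cite{BEY,Bo}, and convexity of the potential is the basis of the dynamical approach to Schwinger--Dyson equations in \cite{GS}. Our proof of the decay of correlations is in the spirit of the Ward identity method of \cite{AS}.

\subsection{Notations and basic definitions}

The letters $c,C$ denote positive constants. They may depend on $V,\beta,\omega_1,\omega_2$ and on the order of the derivative or expansion at hand, but not on $N,T,n,\tau,R,p,\eps$. The norm $\|f\|_k$ is the largest supremum norm of a derivative of $f$ of order at most $k$, and $\mc C^k_b$ is the associated Banach space. We write $\W_n=\{y\in\R^n:y_1<\dots<y_n\}$, and $\{x\}$ is the fractional part of $x$. Throughout,
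\[
\kappa=\pi\beta(\omega_1+\omega_2),\qquad c_\beta=\frac{\beta+\beta^{-1}-3}{12},\qquad u(r)=-\beta\sum_{i=1}^2\ln\big(1-e^{-2\pi\omega_ir}\big).
\]
On $(0,\infty)$ the function $u$ is positive, decreasing, convex and integrable, and $u'(r)+2\beta/r$ is bounded. The function $ru'(r)$ and its derivative are $O(e^{-cr})$.

\section{Main results and strategy of proof}\label{S2}

{\it We describe the class of potentials, introduce the bulk and edge free energies, and state the uniform expansion together with its consequences for $T=N^\alpha$.}

\subsection{The model and the assumptions}

We attach to $N$ and $T$ the parameters
\begin{equation}\label{param}
\eps=\frac1T,\qquad\tau=\frac TN,\qquad h=2\kappa\eps\tau=\frac{2\kappa}N,\qquad p_a=-\kappa+\big(a-\tfrac12\big)h,\qquad s_m=-\kappa+mh .
\end{equation}
Since $\sum_{a<b}(\lambda_b-\lambda_a)=\sum_a(2a-N-1)\lambda_a$, ordering the variables gives
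\begin{equation}\label{ordered}
Z_N[V]=\frac{N!}{2^{\beta N(N-1)}}\int_{\W_N}\prod_{a=1}^Ne^{-NT[V(\lambda_a)-p_a\lambda_a]}\prod_{a<b}e^{-u(T(\lambda_b-\lambda_a))}\,\dd^N\lambda .
\end{equation}

\begin{defin}
A smooth potential $V$ is \emph{off-critical} if $\liminf_{|x|\to\infty}V(x)/|x|>\kappa$ and, for every $p\in[-\kappa,\kappa]$,
\begin{itemize}
\item $x\mapsto V(x)-px$ has at most two global minimisers, and only one if $p=\pm\kappa$;
\item $V''>0$ at each of these minimisers.
\end{itemize}
It is \emph{admissible} if $\inf V''>0$ and all its derivatives of order at least two are bounded.
\end{defin}

The potentials of \cite{BGK}, which are superlinear with $V''>0$, are off-critical. Let $V$ be off-critical, put $V^*(p)=\sup_x(px-V(x))$, and let $\Sigma$ be the set of all the above minimisers. By the implicit function theorem, near a given $p$ the minimisers lie on one or two smooth branches. The difference of the values of $V(x)-px$ on two branches has a non-zero $p$-derivative. Hence two minimisers occur only at finitely many slopes $\sigma_1<\dots<\sigma_g$. With $\sigma_0=-\kappa$ and $\sigma_{g+1}=\kappa$, we get
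\[
\Sigma=\bigcup_{j=0}^g[x_j^-,x_j^+],\qquad d_j:=x_j^--x_{j-1}^+>0,
\]
and $V'$ maps $[x_j^-,x_j^+]$ bijectively onto $[\sigma_j,\sigma_{j+1}]$. The limiting density of particles is $V''/2\kappa$ on $\Sigma$, see \eqref{LLN}.

We fix disjoint compact intervals $J_j$ which contain $[x_j^-,x_j^+]$ in their interior and on which $V''>0$. We also fix admissible potentials $V_j$ equal to $V$ on $J_j$.

\subsection{The bulk and edge free energies}

In this subsection $V$ is admissible and $x(p)=(V')^{-1}(p)$. We regard $p\in\R$, $\eps\in[-1,1]$ and $\tau>0$ as free parameters, and $h=2\kappa\eps\tau$. Let
\begin{equation}\label{Ua}
v_{p,\eps}(y)=y^2\int_0^1(1-t)V''(x(p)+t\eps y)\,\dd t,\qquad U_a(y)=\frac{v_{p,\eps}(y)}\tau-\kappa(2a-n-1)y .
\end{equation}
Thus $\eps^2v_{p,\eps}(y)=V(x(p)+\eps y)-V(x(p))-p\eps y$. We set $F_0=0$ and
\begin{equation}\label{Fn}
F_n(p)=F_n(p,\eps,\tau)=\ln\int_{\W_n}\prod_{a<b}e^{-u(y_b-y_a)}\prod_{a=1}^n\frac{e^{-U_a(y_a)}\,\dd y_a}{\int_\R e^{-U_a}} .
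\end{equation}
In the variables $\lambda=x(p)+\eps y$, this is the normalised free energy of $n$ consecutive particles of \eqref{ordered} whose slopes have mean $p$. The cost of adding a particle, and half the cost of cutting the chain, are
\begin{equation}\label{defbe}
\begin{split}
\fb(p,\eps,\tau)&=\lim_{n\to\infty}\tfrac12\sum_\pm\Big[F_n\big(p\pm\tfrac{n-1}2h\big)-F_{n-1}\big(p\pm\tfrac n2h\big)\Big],\\
\fe(p,\eps,\tau)&=\lim_{n\to\infty}\tfrac12\Big[F_n\big(p-\tfrac n2h\big)+F_n\big(p+\tfrac n2h\big)-F_{2n}(p)\Big].
\end{split}
\end{equation}

\begin{theorem}\label{Tbe}
These limits exist, are smooth in $(p,\eps,\tau)$ and are even in $\eps$. They have the following properties, in which $k,K\ge0$ are arbitrary and norms are taken over $(p,\eps)\in\R\times[-1,1]$.
\begin{itemize}
\item[(i)] At $\eps=0$, the derivatives $\partial_\eps^k\fb$ and $\partial_\eps^k\fe$ depend on $V$ only through $V'',\dots,V^{(k+2)}$ at $x(p)$. Moreover $\fb(p,0,\tau)=\mathsf B(t)$ and $\fe(p,0,\tau)=\mathsf E(t)$, where $t=\tau/V''(x(p))$ and $\mathsf B,\mathsf E$ do not depend on $V$. If $\beta=1$, then
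\begin{equation}\label{MacMahon}
\mathsf B(t)=\ln\prod_{i\ge1}(1-q^i),\qquad\mathsf E(t)=\frac12\ln\prod_{i\ge1}(1-q^i)^{-i},\qquad q=e^{-4\pi^2\omega_1\omega_2t}.
\end{equation}
\item[(ii)] For $\tau\ge1$, we have $\|\fb\|_k+\|\fe\|_k\le Ce^{-c\sqrt\tau}$.
\item[(iii)] There are smooth functions $\fb^{[l]},\fe^{[l]}$ of $(p,\eps)$ such that, for $\tau\le1$,
\[
\Big\|\fb-\big(\tfrac12-\beta\big)\ln\tau-\sum_{l=-1}^{K-1}\tau^l\fb^{[l]}\Big\|_k+\Big\|\fe+\frac{c_\beta}2\ln\tau-\sum_{l=-2}^{K-1}\tau^l\fe^{[l]}\Big\|_k\le C\tau^K .
\]
\end{itemize}
\end{theorem}

\subsection{Asymptotic expansion of $Z_N[V]$}

Let $V$ be off-critical. Denote by $\fb_j(p)$ and $\fe_j(p)$ the functions \eqref{defbe} for the potential $V_j$, at the values \eqref{param} of $\eps$ and $\tau$. Put
\[
\Lambda_j(p)=\ln\int_\R e^{-NT[V_j(x)-px]}\,\dd x .
\]
Moving a particle of slope $p$ to the left across the $j$-th gap changes the free energy by
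\[
\Delta_j(p)=(\Lambda_{j-1}+\fb_{j-1}-\Lambda_j-\fb_j)(p)+(\fe_{j-1}+\fe_j)\big(p+\tfrac h2\big)-(\fe_{j-1}+\fe_j)\big(p-\tfrac h2\big).
\]

\begin{theorem}\label{Tmain}
Let $\beta>0$, let $V$ be off-critical, and let $N$ and $T$ be large enough, with no relation between them. For $1\le j\le g$, the function $\Delta_j$ has a unique zero $-\kappa+\nu_jh$ in a fixed neighbourhood of $\sigma_j$, and
\[
\nu_j=N\varrho_j+O\big(NT^{-2}+T^{-1}\big),\qquad\varrho_j=\frac{\kappa+\sigma_j}{2\kappa}.
\]
With $m_j=\lfloor\nu_j\rfloor$, $m_0=0$ and $m_{g+1}=N$, we have
\begin{multline}\label{main}
\ln Z_N[V]=\ln\frac{N!}{2^{\beta N(N-1)}}+\sum_{j=0}^g\Big\{\sum_{a=m_j+1}^{m_{j+1}}(\Lambda_j+\fb_j)(p_a)+\fe_j(s_{m_j})+\fe_j(s_{m_{j+1}})\Big\}\\
+\sum_{j=1}^g\ln\big(1+e^{\Delta_j(p_{m_j+1})}\big)+O\Big(N^Ce^{-c\min(T,\sqrt N)}\Big).
\end{multline}
\end{theorem}

The remainder is $O(N^{-\infty})$ as soon as $T/\ln N\to\infty$. Theorem \ref{Tbe} then turns \eqref{main} into an expansion in powers of $N$. For $T=N^\alpha$, let $\mc A$ be the algebra of sequences which admit an asymptotic power series in $(N^{-\alpha},N^{\alpha-1})$ if $\alpha<1$, and in $(N^{-\alpha},N^{-1})$ if $\alpha\ge1$.

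\begin{cor}\label{Call}
Let $\alpha,\beta>0$, $T=N^\alpha$, and let $V$ be off-critical. Then $\nu_j\in N\mc A$ and, for every $K$,
\[
\ln Z_N[V]=\mathfrak c_1N\ln N+\mathfrak c_0\ln N+X_N+\sum_{j=1}^g\ln\Big(e^{-P_j(-\{\nu_j\})}+e^{-P_j(1-\{\nu_j\})}\Big)+O(N^{-K}).
\]
Here $X_N\in N^{2+\alpha}\mc A$. Each $P_j$ is a polynomial of bounded degree with coefficients in $N^\alpha\mc A$, and $N^{-\alpha}P_j(z)\to\kappa d_jz^2$. Finally,
\[
(\mathfrak c_1,\mathfrak c_0)=\begin{cases}\big(\beta(1-\alpha),\ \tfrac12+(g+1)(1-\alpha)c_\beta\big)&\text{if }\alpha\le1,\\[2pt] \big(\tfrac{1-\alpha}2,\ \tfrac12\big)&\text{if }\alpha\ge1.\end{cases}
\]
\end{cor}

To leading order, the $j$-th gap thus contributes $-\kappa d_jN^\alpha\operatorname{dist}(\nu_j,\mathbb Z)^2$. This is in contrast with the bounded oscillations found in $\beta$-ensembles. At and beyond the transition, the expansion takes the following form.

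\begin{cor}\label{Ccrit}
Let $\beta>0$ and let $V$ be off-critical.

(i) Let $T=\tau N$ with $\tau$ fixed, and put $\mathsf f(x)=\frac12\ln\frac{2\pi}{\tau V''(x)}+\mathsf B\big(\frac\tau{V''(x)}\big)$. Then
\begin{multline*}
\ln Z_N[V]=\frac{\tau N^3}{2\kappa}\int_{-\kappa}^\kappa V^*(p)\,\dd p-\beta N(N-1)\ln2+N\Big\{\frac1{2\kappa}\int_\Sigma\mathsf f\,V''\dd x-1-\frac{\kappa\tau|\Sigma|}{12}\Big\}\\
+\frac12\ln(2\pi N)+\sum_{x\in\partial\Sigma}\mathsf E\Big(\frac\tau{V''(x)}\Big)+\sum_{j=1}^g\ln\Theta_j+O(N^{-1}),
\end{multline*}
where, with $z$ running over the two values $-\{N\varrho_j\}$ and $1-\{N\varrho_j\}$,
\[
\Theta_j=\sum_z\exp\Big\{-\kappa\tau d_jNz^2+\frac{\kappa^2\tau}6\Big[\frac1{V''(x_{j-1}^+)}-\frac1{V''(x_j^-)}\Big](4z^3-z)+\big[\mathsf f(x_{j-1}^+)-\mathsf f(x_j^-)\big]z\Big\}.
\]

(ii) Let $T=N^\alpha$ with $\alpha>1$. Then
\[
Z_N[V]=\frac{N!}{2^{\beta N(N-1)}}\prod_{a=1}^N\int_\R e^{-NT[V(x)-p_ax]}\,\dd x\cdot\big(1+O(N^{-\infty})\big).
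\]
\end{cor}

For $\beta=1$, formula \eqref{MacMahon} makes (i) fully explicit. In general the coefficients are defined through the limits \eqref{defbe}, and we do not evaluate them in closed form. In the range covered by \cite{BGK}, the terms which do not tend to zero are expressed there through Wiener--Hopf factors. We show in \S\ref{Ssharp} that neither off-criticality nor the condition $T\gg\ln N$ can simply be dropped. Critical potentials and the Lukyanov integral are not treated here.

\subsection{The overall strategy of the proof}

For an admissible potential, we write $F_n$ as a sum over windows of consecutive particles. The contribution of a window is an integral of the covariance between its two extreme particles. The FKG inequality shows that it is small for long windows, with only polynomial losses in $\tau$. This gives \eqref{main} for admissible potentials, and parts (i) and (ii) of Theorem \ref{Tbe}.

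As $\tau\to0$, it is then enough to study windows of length $R=\tau^{-\delta}$, with $\delta$ as small as we like. On such a window one can afford to lose any power of $R$ at each step of the Schwinger--Dyson recursion. This gives part (iii).

For a non-convex potential, distinct cuts interact in \eqref{ordered} only through terms of size $e^{-cT}$. The integral therefore factorises once the number of particles in each cut is fixed. It turns out that at most one particle per gap is undecided between the two sides.

\section{Locality of the free energy -- the convexity approach}\label{S3}

{\it We show that the particles stay close to deterministic positions and that their correlations decay. We deduce the decomposition of $F_n$ into bulk and edge terms.}

\subsection{A priori estimates}

Consider the probability measure on $\W_n$ with density proportional to $e^{-H}$, where
\[
H(y)=\sum_aU_a(y_a)+\sum_{a<b}\su(y_b-y_a).
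\]
We assume that the $U_a''$ are bounded and at least $\sm>0$. We also assume that $\su$ is smooth, convex and decreasing on $(0,\infty)$, with $\su'(r)+2\beta/r$ bounded. Then $H$ has a unique minimiser $y^*\in\W_n$. The density, extended by zero, is continuous with an integrable gradient, so integrations by parts produce no boundary terms.

\begin{lemma}\label{Lconc}
(i) We have $\E\sum_a\exp\big(\sm(y_a-y_a^*)^2/4\big)\le\sqrt2\,n$.

(ii) Let $k\le n$, and suppose that $z_1<\dots<z_k$ satisfy
\begin{equation}\label{barrier}
U_a'(z_a)\ge\sum_{b<a}|\su'(z_a-z_b)|-\sum_{a<b\le k}|\su'(z_b-z_a)|,\qquad 1\le a\le k.
\end{equation}
Then $y_a^*\le z_a$ for all $a\le k$.
\end{lemma}

\Proof (i) Put $t_a=y_a-y_a^*$. Since $\nabla H(y^*)=0$, and since $\su'$ and $t\mapsto t^{2l-1}$ are increasing, we have $\sum_at_a^{2l-1}\partial_aH(y)\ge\sm\sum_at_a^{2l}$. Integration by parts gives $\sm\,\E\sum t_a^{2l}\le(2l-1)\E\sum t_a^{2l-2}$. Hence $\E\sum t_a^{2l}\le n(2l-1)!!\,\sm^{-l}$, and it remains to sum the exponential series.

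(ii) Suppose that $\max_{b\le k}(y_b^*-z_b)$ is positive and attained at $a$. Then $y_a^*-y_b^*\ge z_a-z_b$ for $b<a$, and $y_b^*-y_a^*\le z_b-z_a$ for $a<b\le k$. Also $U_a'(y_a^*)>U_a'(z_a)$. As $|\su'|$ decreases, \eqref{barrier} gives $\partial_aH(y^*)>0$, a contradiction.\qed

By (A2) in the appendix, for each $M$ there is a configuration of $M$ points in $[-\frac14,\frac14]$ for which the right-hand side of \eqref{barrier} is at most $CM$. We call any of its translates a \emph{cluster}.

For the rest of this section we take $\su=u$ and
\begin{equation}\label{chain}
U_a(y)=\tau^{-1}v(y)-\xi_ay,\qquad c_0\le v''\le C_0,\qquad\xi_{a+1}-\xi_a\ge2\kappa .
\end{equation}
The estimates will be uniform in the $\xi_a$. The minimisers $\gamma_a$ of the $U_a$ satisfy $\gamma_{a+1}-\gamma_a\ge\ell:=2\kappa\tau/C_0$.

\begin{lemma}\label{Lrig}
There is $C_1\ge1$ such that $|y_k^*-\gamma_k|\le C_1(1+\tau)$ for all $k$.
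\end{lemma}

\Proof Let $M=\lceil1/\ell\rceil$ and $A>0$. Place clusters of $M$ points centred at $\gamma_k+A-i$ for $i=0,1,\dots$, and let $z_1<\dots<z_k$ be the $k$ rightmost points. The right-hand side of \eqref{barrier} is at most
\[
CM+M\sum_{i\ge1}|u'(i-\tfrac12)|\le C(1+\tau^{-1}).
\]
Indeed, the points discarded on the left can only lower it. Since $\lfloor j/M\rfloor\le j\ell$, we have $z_{k-j}\ge\gamma_{k-j}+A-\frac14$. The left-hand side is thus at least $c_0(A-\frac14)/\tau$. So \eqref{barrier} holds for $A=C(1+\tau)$, and $y_k^*\le\gamma_k+A+\frac14$. The lower bound follows by reflection.\qed

\subsection{Decay of correlations}

\begin{prop}\label{Pcov}
Let $n\ge2$ and $d=(\xi_n-\xi_1)/2\kappa\ge n-1$. Then
\[
0\le\Cov(y_1,y_n)\le C(1+\tau)^2n^5e^{-c\min(\tau d,\sqrt d)} .
\]
\end{prop}

\Proof The lower bound is the FKG inequality (A1). For the upper bound, let $\eta>0$ be a small constant and put
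\[
B=\max\big(2C_1(1+\tau),\tau^{1/2}d^{1/4}\big),\qquad\theta=\eta/B,\qquad\phi(y)=e^{\theta(y-\gamma_n)} .
\]
By Lemmas \ref{Lconc} and \ref{Lrig}, the convex set $\Omega=\{y\in\W_n:\max_a|y_a-\gamma_a|<B\}$ satisfies
\[
\PP(\Omega^c)\le Cne^{-cB^2/\tau}\le Cne^{-c\sqrt d}.
\]
Consider
\[
G=\sum_a\big[\phi(y_a)\partial_aH-\phi'(y_a)\big]=\sum_a\phi(y_a)\big[U_a'(y_a)-\theta\big]+\sum_{a<b}k(y_a,y_b),
\]
where, for $r=y-x>0$,
\[
k(x,y)=\big(\phi(y)-\phi(x)\big)u'(r)=\theta\phi(x)\,ru'(r)\int_0^1e^{\theta rt}\,\dd t .
\]
Integration by parts gives $\E G=0$ and $\Cov(G,y_1)=\E\phi(y_1)$.

The function $k$ has no singularity on the diagonal. For small $\eta$ it satisfies $|k|+|\nabla k|\le C\theta\phi(x)e^{-cr}$, and $\phi(x)\le\phi(y)$. On $\Omega$ we have $|U_a'(y_a)|\le C_0B/\tau$. We also have $|y_a-y_b|\ge\ell|a-b|-2B$, so that $\sum_be^{-c|y_a-y_b|}\le CB/\tau$. Since $\theta^2\le\eta^2/\tau$, it follows that on $\Omega$
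\[
\partial_aG\ge\phi(y_a)\,\frac{c_0-C\eta}\tau\ge\frac{c_0}{2\tau}\phi(y_a).
\]
Moreover $\phi(y_n)\ge e^{-\eta}\ge\frac12$ there. Hence $X=4\tau G/c_0-(y_n-\gamma_n)$ is non-decreasing on $\Omega$, and so is $Y=y_1-\gamma_1$. By (A1), their covariance under $\PP(\cdot\,|\,\Omega)$ is non-negative. Consequently
\[
\Cov(X,Y)\ge-C\|X\|_{L^4}\|Y\|_{L^4}\,\PP(\Omega^c)^{1/2}.
\]
This follows from the Cauchy--Schwarz inequality if $\PP(\Omega)\ge\frac12$, and is trivial otherwise.

Lemmas \ref{Lconc} and \ref{Lrig} give $\|y_a-\gamma_a\|_{L^8}\le C(1+\tau)n$ and $\|e^{\theta(y_a-\gamma_a)}\|_{L^8}\le Cn$. As $\phi(y_a)\le\phi(y_n)$, we get $\|X\|_{L^4}\le C(1+\tau)n^3$. As $\gamma_n-\gamma_1\ge\ell d$, we get $\E\phi(y_1)\le Cne^{-c\tau d/B}$. Altogether,
\[
\Cov(y_1,y_n)=\frac{4\tau}{c_0}\E\phi(y_1)-\Cov(X,Y)\le C(1+\tau)^2n^5\big(e^{-c\tau d/B}+e^{-c\sqrt d}\big).
\]
Finally $\tau d/B\ge c\min(\tau d,\sqrt d)$, because $d\ge1$ and $\tau^{1/2}d^{3/4}$ is the geometric mean of $\tau d$ and $\sqrt d$.\qed

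\subsection{Decomposition over windows}

We return to \eqref{Ua}, and use that formula for all $a\in\mathbb Z$. A \emph{window} is a set $W=\{i,\dots,j\}$ with $i<j$. Up to a translation of $y$ and an additive constant, $v_{p,\eps}(y)-\varsigma y$ coincides with $v_{p+\eps\varsigma,\eps}(y)$. Therefore the quantity \eqref{Fn} formed with the particles of $W$ alone equals $F_{|W|}(p_W)$, where $p_W=p+\frac h2(i+j-n-1)$. For $n\ge2$ put
\[
w_n(p)=F_n(p)-F_{n-1}\big(p-\tfrac h2\big)-F_{n-1}\big(p+\tfrac h2\big)+F_{n-2}(p).
\]
Since $F_0=F_1=0$, telescoping gives
\begin{equation}\label{windows}
F_n(p)=\sum_{W\subseteq\{1,\dots,n\}}w_{|W|}(p_W).
\end{equation}

\begin{prop}\label{Pw}
The function $w_n$, and each of its derivatives in $(p,\eps,\ln\tau)$, is bounded by
\[
C(n+\tau^{-1})^C\exp\big\{-c\min(n\tau,\sqrt n)-c\sqrt\tau\big\}.
\]
\end{prop}

\Proof Let $F(t,t')$ be \eqref{Fn} with $\xi_1$ lowered by $t\ge0$ and $\xi_n$ raised by $t'\ge0$. Then $\partial_t\partial_{t'}F=-\Cov(y_1,y_n)$. The number $e^F$ is the expectation of a function with values in $[0,1]$ of independent variables. As $t\to\infty$, the variable $y_1$ tends to $-\infty$ in probability, so the first particle drops out. The last particle drops out in the same way as $t'\to\infty$. Therefore
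\[
w_n=-\int_0^\infty\!\!\int_0^\infty\Cov(y_1,y_n)\,\dd t\,\dd t',\qquad|w_n|\le C(\tau+\tau^{-1})^2n^5e^{-c\min(n\tau,\sqrt n)},
\]
by Proposition \ref{Pcov}. For any fixed $\tau_0$, this proves the bound on $w_n$ when $\tau\le\max(n,\tau_0)$.

Suppose now that $\tau>\max(n,\tau_0)$. The independent variables satisfy $\max_a|y_a-\gamma_a|\le\ell/4$ outside an event of probability $Cne^{-c\tau}$. When they do, they are ordered and $\sum u(y_b-y_a)\le Cn^2e^{-c\tau}$. For $\tau_0$ large, each of the four terms of $w_n$ is thus $O(e^{-c\tau})$.

A derivative of $F_n$ is a polynomial in moments of sums $\sum_af(y_a)$, where $f$ is a derivative of $v_{p,\eps}/\tau$ in the parameters. These moments are taken in the interacting or in the independent measure. We have $|f(y)|\le C\tau^{-1}(1+|y|)^C$ and $|\gamma_a|\le Cn\tau$. By Lemmas \ref{Lconc} and \ref{Lrig}, the derivatives of $w_n$ are therefore $O((n+\tau+\tau^{-1})^C)$. We conclude by the interpolation inequality $\|w\|_k^2\le C\|w\|_0\|w\|_{2k}$ on unit cubes.\qed

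\noindent{\it Proof of Theorem \ref{Tbe}, except for (iii) --- }
By \eqref{windows}, the $n$-th terms of the sequences in \eqref{defbe} are the partial sums, over $m\le n$ and over $i,j\le n$ respectively, of
\begin{equation}\label{series}
\fb(p)=\frac12\sum_{m\ge2}\sum_\pm w_m\big(p\pm\tfrac{m-1}2h\big),\qquad\fe(p)=-\frac12\sum_{i,j\ge1}w_{i+j}\big(p+\tfrac{j-i}2h\big).
\end{equation}
By Proposition \ref{Pw}, these series converge together with all their derivatives, and (ii) holds. The reflection $y_a\mapsto-y_{n+1-a}$ shows that $F_n$ is even in $\eps$. Hence so are $\fb$ and $\fe$.

The locality statement in (i) holds term by term, since it holds for the derivatives of $v_{p,\eps}$ of total order at most $k$ in $(p,\eps)$. At $\eps=0$ we have $v_{p,0}/\tau=y^2/2t$, so $F_n$ depends only on $t$. If $\beta=1$, then (A4) gives $w_m=\ln(1-q^{m-1})$, whence \eqref{MacMahon}.\qed

\begin{cor}\label{Cblock}
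For $s'=s+nh$, we have
\[
F_n\Big(\frac{s+s'}2\Big)=\sum_{a=1}^n\fb\big(s+(a-\tfrac12)h\big)+\fe(s)+\fe(s')+O\Big((n+\tau^{-1})^Ce^{-c\min(n\tau,\sqrt n)}\Big).
\]
\end{cor}

\Proof Insert \eqref{series} in the right-hand side. A window receives the weight $\frac12$ for each of its endpoints lying in $\{1,\dots,n\}$. It receives the weight $-\frac12$ for each of the pairs $\{0,1\}$ and $\{n,n+1\}$ that it contains. The total is $1$ if $W\subseteq\{1,\dots,n\}$, it is $-1$ if $W\supseteq\{0,\dots,n+1\}$, and it is $0$ otherwise. By \eqref{windows}, the error is at most $\sum_{m>n}m\sup_p|w_m|$.\qed

\section{The limit $\tau\to0$ -- the Schwinger--Dyson approach}\label{S4}

{\it We expand $F_n$ in powers of $\tau$ at fixed $R=n\tau$, with bounds which are polynomial in $R$. Letting $R$ grow slowly then yields Theorem \ref{Tbe}(iii).}

\begin{prop}\label{Pwin}
There are smooth functions $f_l(R,p,\eps)$, each of which is $O(R^C)$ together with any given derivative, such that for $\tau\le1$, $R=n\tau\ge1$ and all $k,K$,
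\[
\Big\|F_n-\big[(\tfrac12-\beta)n-c_\beta\big]\ln\tau-\sum_{l=-2}^{K-1}\tau^lf_l(R,\cdot,\cdot)\Big\|_k\le CR^C\tau^K .
\]
\end{prop}

We regard $n$ and $\vartheta=(R,p,\eps)$ as independent, with $1\le R\le n$ and $\tau=R/n$. We interpolate with the Gaussian $\beta$-ensemble. For $t\in[0,1]$, let
\[
\sv(y)=\frac{(1-t)y^2/2+t\,v_{p,\eps}(y)}R,\qquad\su(r)=-2\beta\ln|r|-t\beta\sum_{i=1}^2\ln\frac{2\sinh\pi\omega_ir}r,
\]
\[
Y_n(t)=\ln\int_{\W_n}\exp\Big\{-n\sum_a\sv(y_a)-\sum_{a<b}\su(y_b-y_a)\Big\}\,\dd^ny .
\]
At $t=1$ we have $\su(r)=u(r)-\kappa r$ for $r>0$, so that
\begin{equation}\label{FY}
F_n=Y_n(1)-\sum_a\ln\int e^{-U_a}.
\end{equation}
All estimates below are uniform in $t$. We have $\sv'(0)=0$ and $\sm\le\sv''\le C/R$ with $\sm=c/R$. The higher derivatives of $\sv$ are bounded. The odd function $S=-\su'$ satisfies
\[
S(r)=\frac{2\beta}r+S_{\rm reg}(r),\qquad S_{\rm reg}\in\mc C_b^\infty,\qquad rS(r)\ge2\beta,\qquad S'(r)<0\quad(r\ne0).
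\]
For a probability measure $\mu$, we define
\[
\mc D\psi(x,y)=S(x-y)\big(\psi(x)-\psi(y)\big),\qquad\mc K\psi(x)=\int\mc D\psi(x,y)\,\mu(\dd y),\qquad\mc U_\mu\psi=\sv'\psi-\mc K\psi .
\]
Note that $\mc D\psi(x,x)=2\beta\psi'(x)$ and $\|\mc D\psi\|_k\le C\|\psi\|_{k+1}$.

\subsection{Inversion of the master operator}

The next lemma does not require $\mu$ to be an equilibrium measure. This spares us any study of the edges of the support.

\begin{lemma}\label{Linv}
Let $A=1+\|S_{\rm reg}'\|_0$ and $0<\delta\le1$. Let $\mu$ have no atoms and satisfy $\mu([x-\delta,x+\delta])\le\sm/2A$ for all $x$. For each $f\in\mc C_b^\infty(\R)$, there is a unique $\psi\in\mc C_b^\infty(\R)$ such that $\mc U_\mu\psi-f$ is constant. Moreover
\[
\|\psi\|_k\le C(R/\delta)^C\|f\|_{k+1}.
\]
\end{lemma}

\Proof {\it A priori bound.} Let $\eta,s\in[0,1]$ and $j\ge1$. Suppose that $\psi\in\mc C_b^{j+1}$ and $f\in\mc C_b^j$ satisfy
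\begin{equation}\label{visc}
-\eta\psi'+\sv'\psi-s\mc K\psi=f+{\rm const}.
\end{equation}
Put $\varphi=\psi^{(j-1)}$. Differentiating $j-1$ times shows that $\sv'\varphi$ is bounded, so $\varphi$ vanishes at infinity. After a change of sign if needed, there is a point $x$ with $\varphi(x)=\|\varphi\|_0$. There $\varphi'(x)=0$ and $\varphi''(x)\le0$. We differentiate \eqref{visc} $j$ times at this point.

If $j=1$, then $\partial_x\mc D\psi=S'(x-y)(\psi(x)-\psi(y))\le0$. Hence
\begin{equation}\label{max0}
\sm\|\psi\|_0\le\|f'\|_0 .
\end{equation}
Let $j\ge2$. For $|x-y|>\delta$, the Leibniz rule and $S'<0$ give $\partial_x^j\mc D\psi\le C\delta^{-j-1}\|\psi\|_{j-2}$. For $0<|x-y|\le\delta$, put $z_r=y+r(x-y)$. Two integrations by parts give
\[
\partial_x^j\frac{\psi(x)-\psi(y)}{x-y}=\int_0^1r^j\varphi''(z_r)\,\dd r=\frac{j(j-1)}{(x-y)^2}\int_0^1r^{j-2}\big[\varphi(z_r)-\varphi(x)\big]\,\dd r\le0 .
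\]
For these $y$ we thus have $\partial_x^j\mc D\psi\le jA\varphi(x)+C\|\psi\|_{j-2}$. On the other hand, $(\sv'\psi)^{(j)}(x)\ge j\sm\varphi(x)-C\|\psi\|_{j-2}$. The assumption on $\mu$ then yields
\begin{equation}\label{maxj}
\tfrac12j\sm\|\psi^{(j-1)}\|_0\le\|f\|_j+C\delta^{-j-1}\|\psi\|_{j-2}.
\end{equation}
The estimates \eqref{max0} and \eqref{maxj} give uniqueness and the stated bound, uniformly in $\eta$.

{\it Existence.} Fix $\eta>0$. In this paragraph constants may depend on $\eta$, $R$ and $\mu$. Let $\bar f$ be the mean of $f$ for the weight $e^{-\sv/\eta}$. For $s=0$, the unique bounded solution of \eqref{visc} is
\[
\mc Sf(x)=\eta^{-1}\int_x^\infty\big(f(z)-\bar f\big)e^{(\sv(x)-\sv(z))/\eta}\,\dd z .
\]
For $x<0$ one may replace $\int_x^\infty$ by $-\int_{-\infty}^x$. Convexity of $\sv$ then gives $\|\mc Sf\|_0\le C\|f\|_0$ and $|\sv'\mc Sf|\le2\|f\|_0$. So $\mc S$ is bounded from $\mc C_b^0$ to $\mc C_b^1$. By uniqueness, $(\mc Sf)'=\mc S(f'-\sv''\mc Sf)$. By induction, $\mc S$ is bounded from $\mc C_b^k$ to $\mc C_b^{k+1}$.

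Since $\mu$ has no atoms, $\sup_x\mu([x-\delta',x+\delta'])\to0$ as $\delta'\to0$. Splitting the integral $\mc K\psi$ at $|x-y|=\delta'$ and interpolating, we get for every $\zeta>0$
\[
\|\mc K\psi\|_k\le\zeta\|\psi\|_{k+1}+C_\zeta\|\psi\|_0 .
\]
Let $k\ge1$ and $f=(1-s\mc K\mc S)\tilde f$ with $\tilde f\in\mc C_b^k$. Then $\psi=\mc S\tilde f$ solves \eqref{visc}. The last inequality and \eqref{max0} give $\|\tilde f\|_k\le C\|f\|_k$, uniformly in $s$. By the method of continuity (A5), $1-\mc K\mc S$ is invertible on $\mc C_b^k$. So \eqref{visc} with $s=1$ has a solution in every $\mc C_b^{k+1}$, and by \eqref{max0} this solution does not depend on $k$. We finally let $\eta\to0$, using \eqref{maxj} and the Arzel\`a--Ascoli theorem.\qed

The map $\mc U_\mu^{-1}:f\mapsto\psi$ is linear and bounded from $\|\cdot\|_{k+1}$ to $\|\cdot\|_k$. When it acts on the first variable of a function in $\mc C_b^\infty(\R^j)$, it therefore commutes with derivatives in the other variables and obeys the same bound.

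\subsection{Asymptotic analysis of the Schwinger--Dyson equations}

We call a family $X_n(\vartheta,t)$ \emph{tame} if there are an integer $l_0$ and functions $X^{[l]}(\vartheta,t)=O(R^C)$ such that, for every $K$,
\[
X_n=\sum_{l_0\le l<K}n^{-l}X^{[l]}+O(R^Cn^{-K}).
\]
Tame families form an algebra. Let $L=\frac1n\sum_a\delta_{y_a}$, where $y$ follows the Gibbs measure of $Y_n(t)$.

\begin{lemma}\label{Ltame}
Let $f$ be smooth on $\R^j$ and independent of $n$. Assume that $f$ and each of its derivatives grow at most polynomially, uniformly in $(\vartheta,t)$. Then $\E L^{\otimes j}(f)$ is tame.
\end{lemma}

\Proof {\it Concentration.} Apply Lemma \ref{Lconc} to the potentials $n\sv$, with a single cluster of $n$ points centred at $CR$. Together with the reflected bound, this gives
\begin{equation}\label{concR}
|y_a^*|\le CR,\qquad\E\sum_ae^{cn(y_a-y_a^*)^2/R}\le\sqrt2\,n .
\end{equation}
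In particular $\E L(|y|^i)\le CR^i$ for each $i$. It is thus enough to treat $n\ge C'R^2$, with $C'$ large. By \eqref{concR} we may also cut $f$ off outside a cube of side $CR$, at a cost $O(R^Cne^{-cn/R})$. So we assume that $\|f\|_k\le CR^C$ for all $k$.

For a signed measure $\nu$, put $|\nu|_k=\sup\{\nu(f):f\in\mc C^\infty_b,\ \|f\|_k\le1\}$. Then $|\nu^{\otimes j}(f)|\le|\nu|_k^j\|f\|_{jk}$. Let $\mu_n=\E L$. Comparing $L$ with $\frac1n\sum\delta_{y_a^*}$, we get from \eqref{concR}
\begin{equation}\label{fluct}
\E|L-\mu_n|_1^i\le C(R/n)^{i/2},\qquad i\ge1.
\end{equation}

{\it The limiting measure.} For $\psi\in\mc C_b^\infty$, integration by parts gives
\begin{equation}\label{SD1}
\E L(\sv'\psi)=\frac1{n^2}\E\sum_{a<b}\mc D\psi(y_a,y_b)+\frac1n\E L(\psi').
\end{equation}
Take $\psi(y)=\tanh((y-x)/\delta)$ and $I=[x-\delta,x+\delta]$. The left-hand side is at most $C$. On the right, $\psi'\ge0$ and $\mc D\psi\ge0$, and $\mc D\psi\ge c/\delta$ on $I^2$. Hence $\E[L(I)^2]\le C\delta+1/n$, and
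\begin{equation}\label{holder}
\mu_n(I)\le C\sqrt\delta+n^{-1/2}.
\end{equation}
So Lemma \ref{Linv} applies, with $\delta=cR^{-2}$, to $\mu_n$ and to averages of such measures.

Put $\mc E_\mu(\psi)=\mu(\sv'\psi)-\frac12\mu^{\otimes2}(\mc D\psi)$. Then \eqref{SD1} reads $\E\mc E_L(\psi)=\frac{1-\beta}n\E L(\psi')$. With \eqref{fluct}, this gives $|\mc E_{\mu_n}(\psi)|\le CR\|\psi\|_3/n$. For any two probability measures with a finite first moment,
\[
\mc E_\mu(\psi)-\mc E_{\mu'}(\psi)=(\mu-\mu')\big(\mc U_{(\mu+\mu')/2}\,\psi\big).
\]
Lemma \ref{Linv} therefore yields $|\mu_n-\mu_{n'}|_4\le CR^C/n$ for $n'\ge n$. The second moments of the $\mu_n$ are bounded in $n$. Hence $\mu_n$ converges weakly to a probability measure $\mu$ with $\mc E_\mu=0$. By \eqref{holder}, this measure has no atoms and Lemma \ref{Linv} applies to it. For $\mc L=L-\mu$ and $M_j(f)=\E\mc L^{\otimes j}(f)$, we have obtained
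\begin{equation}\label{apriori}
|M_j(f)|\le CR^Cn^{-j/2}\|f\|_{4j}.
\end{equation}

{\it The recursion.} Let $\psi=\mc U_\mu^{-1}f$, where operators act on the first variable. Integrate by parts along the vector field whose $a$-th component is $\mc L^{\otimes(j-1)}(\psi(y_a,\cdot))$. Since $\mc E_\mu=0$ and $\mc L$ has zero mass, we find
\begin{multline*}
M_j(f)=\frac12M_{j+1}(\mc D\psi)+\frac{1-\beta}n\,\E\big(L\otimes\mc L^{\otimes(j-1)}\big)(\partial_1\psi)\\
+\frac1{n^2}\sum_{i=2}^j\E\big(L\otimes\mc L^{\otimes(j-2)}\big)\big(\partial_i\psi|_{z_i=z_1}\big).
\end{multline*}
Substitute $L=\mu+\mc L$. The right-hand side becomes a sum of terms of the types
\[
M_{j+1},\qquad n^{-1}M_j,\qquad n^{-1}M_{j-1},\qquad n^{-2}M_{j-1},\qquad n^{-2}M_{j-2}.
\]
Their arguments do not depend on $n$, and each of their norms is $O(R^C)$. Give $n^{-l}M_j$ the weight $l+j/2$. Each use of the equation raises the weight by at least $\frac12$. After $2K$ rounds, the terms with $j\ge1$ are $O(R^Cn^{-K})$ by \eqref{apriori}. The terms with $j=0$ are powers of $1/n$ with coefficients $O(R^C)$. So the $M_j(f)$ are tame, and hence so is $\E L^{\otimes j}(f)$.\qed

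\noindent{\it Proof of Proposition \ref{Pwin} --- }
The function $\dot\su=\partial_t\su$ is smooth on $\R$, and
\[
\partial_tY_n=-n^2\,\E L(\partial_t\sv)-\frac{n^2}2\,\E L^{\otimes2}\big(\dot\su(x-y)\big)+\frac n2\,\dot\su(0)=O(R^Cn^2).
\]
This quantity and its $\vartheta$-derivatives are polynomials in $n$ and in moments covered by Lemma \ref{Ltame}. So $Y_n(1)-Y_n(0)$ is tame, together with all its $\vartheta$-derivatives.

By Mehta's integral (A3),
\[
e^{Y_n(0)}=\frac{(2\pi)^{n/2}\,\tau^{n/2+\beta n(n-1)/2}}{n!}\prod_{j=1}^n\frac{\Gamma(1+j\beta)}{\Gamma(1+\beta)} .
\]
By the Stirling and Euler--Maclaurin formulae, $\sum_{j\le n}\ln\Gamma(1+j\beta)-\ln n!$ equals $\big(\frac\beta2n^2+\frac{\beta-1}2n+c_\beta\big)\ln n$ plus an asymptotic series in $n^2,n,1,n^{-1},\dots$. Since $\ln n=\ln R-\ln\tau$, the family $Y_n(0)-[(1-\beta)n-c_\beta]\ln\tau$ is tame with its derivatives.

It remains to treat the sum in \eqref{FY}. Write $v=v_{p,\eps}$, let $v^*$ be its Legendre transform, and let $v'(\gamma)=\varsigma$. Then
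\[
\ln\int e^{-(v(y)-\varsigma y)/\tau}\dd y=\frac{v^*(\varsigma)}\tau+\frac{\ln\tau}2+\ln\int\exp\Big\{-z^2\int_0^1(1-r)v''(\gamma+r\sqrt\tau z)\,\dd r\Big\}\dd z .
\]
The last term is smooth and even in $\sqrt\tau$. Its derivatives, and those of $v^*$, grow at most polynomially in $\varsigma$. We sum over the points $\varsigma=\kappa R(2a-n-1)/n$ by the Euler--Maclaurin formula. This shows that $\sum_a\ln\int e^{-U_a}-\frac n2\ln\tau$ is tame with its derivatives, and is $O(R^Cn^2)$.

Finally, if a family and all its $\vartheta$-derivatives are tame, then its coefficients are smooth and the expansion can be differentiated term by term. Indeed, the leading coefficient is a locally uniform limit together with its derivatives; one subtracts it and iterates. We conclude by substituting $1/n=\tau/R$.\qed

\subsection{Removing the window}

\noindent{\it Proof of Theorem \ref{Tbe}(iii) --- }
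Let $X(\tau)$ be either $\fb-(\frac12-\beta)\ln\tau$ or $\fe+\frac{c_\beta}2\ln\tau$, and fix $k$. Let $\tau\le1$ and $R=n\tau\ge2$. By \eqref{series} and Proposition \ref{Pw}, the limits \eqref{defbe} differ from their $n$-th terms by $O(\tau^{-C}e^{-c\sqrt R})$ in the norm $\|\cdot\|_k$. In these terms $nh/2=\kappa\eps R$, and the windows have lengths $R$, $R-\tau$ or $2R$. Proposition \ref{Pwin} and Taylor's formula in $\tau$ give, for every $K$,
\begin{equation}\label{XR}
\Big\|X(\tau)-\sum_{l=-2}^{K-1}\tau^lX_l(R)\Big\|_k\le CR^C\tau^K+C\tau^{-C}e^{-c\sqrt R},\qquad R\in\tau\mathbb N,\quad R\ge2 .
\end{equation}
The $X_l$ are defined for all real $R\ge2$, and $\|X_l\|_k+\|\partial_RX_l\|_k\le CR^C$. In the case of $\fb$, the leading terms cancel and $X_{-2}=0$.

We claim that $X_l(R)=X_l(\infty)+O(R^{-\infty})$ for some limit $X_l(\infty)$. Assume this for all smaller indices. Let $R\le R'\le2R$, and put $\tau=R^{-M}$ with $M>0$ arbitrary. Round $R$ and $R'$ up to multiples of $\tau$; this changes $X_l$ by $O(R^C\tau)$. Subtract the two instances of \eqref{XR} with $K=l+1$, and divide by $\tau^l$. We obtain
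\[
\|X_l(R)-X_l(R')\|_k\le CR^{C-M}+O(R^{-\infty}),
\]
where $C$ does not depend on $M$. Summing over dyadic scales proves the claim.

Now use \eqref{XR} at order $K+1$ with $R=\tau\lceil\tau^{-1-\delta}\rceil$. Choose $\delta>0$ so small that $R^C\tau$ stays bounded. This gives $X(\tau)=\sum_{l<K}\tau^lX_l(\infty)+O(\tau^K)$ as $\tau\to0$. For $\tau$ bounded away from zero, the estimate follows from Proposition \ref{Pw}.\qed

\section{Non-convex potentials}\label{S5}

{\it We confine the particles to the intervals $J_j$, factorise the integral and sum over the fillings. We then derive the corollaries.}

\subsection{Localisation of the particles}

Let $V$ be off-critical, and let $\PP$ be the probability measure defined by the integrand of \eqref{ordered}.

\begin{lemma}\label{Lloc}
Fix $\eta>0$ small, and let $N$ and $T$ be large enough. Outside an event of probability $O(e^{-cNT})$, all particles lie in $J=\bigcup_jJ_j$, and the number $n_j$ of particles in $J_0\cup\dots\cup J_{j-1}$ satisfies $|s_{n_j}-\sigma_j|\le\eta$ for $1\le j\le g$.
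\end{lemma}

\Proof For $|p|\le\kappa$, let $x(p)$ be a zero of $\Phi_p(x)=V(x)-px+V^*(p)\ge0$. We have $\Phi_p(x)\ge c|x|-C$, and $x(p')-x(p)\ge c(p'-p)$ for $p'>p$. The density of $\PP$ is proportional to
\[
\exp\Big\{-NT\sum_a\Phi_{p_a}(\lambda_a)-\sum_{a<b}u\big(T(\lambda_b-\lambda_a)\big)\Big\}.
\]
Restrict its integral to $0\le\lambda_a-x(p_a)\le c/N$, with $c$ small. Since $\sum_{i\ge1}u(ciT/N)\le CN/T$, the total mass is at least
\[
\exp\{-C(T+N^2/T+N\ln N)\}=e^{-o(N^2T)}.
\]
Since $u\ge0$, the set $\{\sum_a\Phi_{p_a}(\lambda_a)\ge\zeta N\}$ has mass at most $C^Ne^{-\zeta N(NT-1)}$.

By compactness, $|x-x(p)|\le\zeta+C_\zeta\Phi_p(x)$ whenever $p$ is at distance at least $\zeta$ from $\sigma_1,\dots,\sigma_g$. For all $p$ we have $|x-x(p)|\le C+C\Phi_p(x)$. It follows that, for every $\zeta>0$ and for $N,T$ large,
\begin{equation}\label{LLN}
\PP(\mc G_\zeta^c)\le e^{-c_\zeta N^2T},\qquad\mc G_\zeta=\Big\{\frac1N\sum_a|\lambda_a-x(p_a)|\le\zeta\Big\}.
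\end{equation}

We next exclude outliers. As $(V^*)'=x(p)$ almost everywhere,
\[
Q(x):=\frac12\int_{-\kappa}^\kappa|x-x(p)|\,\dd p=\max_{|p|\le\kappa}\big(px-V^*(p)\big)+\frac{V^*(\kappa)+V^*(-\kappa)}2 .
\]
Up to a constant, $V-Q$ is thus equal to $V_{\rm eff}=\min_p\Phi_p$. This function vanishes on $\Sigma$ and is at least $c(1+|x|)$ outside $J$. We return to unordered particles. On $\mc G_\zeta$ and for $N$ large,
\begin{equation}\label{others}
\Big|\frac\kappa N\sum_{b<N}|x-\lambda_b|-Q(x)\Big|\le C\zeta(1+|x|)\qquad\text{for all }x .
\end{equation}
This condition involves only $\lambda_1,\dots,\lambda_{N-1}$. Given these, the density of $\lambda_N$ is proportional to
\[
\exp\Big\{-NT\Big[V_{\rm eff}(x)+Q(x)-\frac\kappa N\sum_{b<N}|x-\lambda_b|\Big]-\sum_{b<N}u\big(T|x-\lambda_b|\big)\Big\}.
\]
Assume \eqref{others}. For small $\zeta$, the integral of this function over $J^c$ is $O(e^{-cNT})$, with $c$ independent of $\zeta$. By Jensen's inequality and the integrability of $u$, its integral over $[x_0^-,x_0^+]$ is at least $ce^{-C\zeta NT-CN/T}$. We fix $\zeta$ small and take a union bound over the particles. This proves the first assertion.

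If all particles lie in $J$ and $|s_{n_j}-\sigma_j|>\eta$, then at least $c\eta N$ of the ordered particles lie in a different interval from their $x(p_a)$. This is impossible on $\mc G_\zeta$ when $\zeta$ is small.\qed

\subsection{Proof of Theorem \ref{Tmain}}

Choose $\eta$ so small that $(V_j')^{-1}$ maps $[\sigma_j-\eta,\sigma_{j+1}+\eta]$ into the interior of $J_j$, and that $3\eta<\sigma_{j+1}-\sigma_j$, for all $j$. By Lemma \ref{Lloc}, we may restrict \eqref{ordered} to the configurations described there. We split the integral according to $(n_1,\dots,n_g)$, and put $n_0=0$, $n_{g+1}=N$.

The terms $u(T(\lambda_b-\lambda_a))$ coming from distinct intervals add up to $O(N^2e^{-cT})$. Once they are removed, the integral is a product over $j$. The $j$-th factor involves the particles $n_j<a\le n_{j+1}$, with potential $V_j$, constrained to $J_j$.

This constraint can be dropped. In the variables of \eqref{Fn}, it holds whenever $\max_a|y_a-\gamma_a|\le cT$. Since $1+\tau=o(T)$, Lemmas \ref{Lconc} and \ref{Lrig} show that it fails with probability $O(Ne^{-cNT})$. The unconstrained factor is
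\[
\exp\Big\{\sum_{a=n_j+1}^{n_{j+1}}\Lambda_j(p_a)+F_{n_{j+1}-n_j}\Big(\frac{s_{n_j}+s_{n_{j+1}}}2\Big)\Big\},
\]
where $F$ is built on $V_j$. As $n_{j+1}-n_j\ge cN$, Corollary \ref{Cblock} gives
\begin{multline}\label{sumfill}
\ln\frac{2^{\beta N(N-1)}Z_N[V]}{N!}=\ln\sum_{n_1,\dots,n_g}\exp\sum_{j=0}^g\Big\{\sum_{a=n_j+1}^{n_{j+1}}(\Lambda_j+\fb_j)(p_a)+\fe_j(s_{n_j})+\fe_j(s_{n_{j+1}})\Big\}\\
+O\Big(N^Ce^{-c\min(T,\sqrt N)}\Big).
\end{multline}
The exponent is a sum of functions of a single $n_j$. When $n_j$ goes from $a-1$ to $a$, it increases by $\Delta_j(p_a)$. Laplace's method and Theorem \ref{Tbe} give, in $\mc C^1$ near $\sigma_j$,
\[
\frac{\Delta_j}{NT}=V_{j-1}^*-V_j^*+O\big(T^{-2}+(NT)^{-1}\big),
\]
since the logarithms cancel. At $\sigma_j$, the function $V_{j-1}^*-V_j^*$ vanishes and has derivative $-d_j<0$. For small $\eta$, it follows that $\Delta_j'\le-cNT$ on $[\sigma_j-\eta,\sigma_j+\eta]$. This proves the assertions on $\nu_j$.

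In the allowed range we then have $\Delta_j(p_a)\ge cT$ for $a\le m_j$, and $\Delta_j(p_a)\le-cT$ for $a\ge m_j+2$. Up to a relative error $O(e^{-cT})$, only the values $n_j=m_j$ and $n_j=m_j+1$ contribute to \eqref{sumfill}. Their sum is \eqref{main}.\qed

\subsection{Proofs of the corollaries}

\noindent{\it Proof of Corollary \ref{Call} --- }
Let $\mc A[p]$ denote the sequences of smooth functions of $p$ which have an expansion as in $\mc A$, in every $\mc C^k$ norm on compact sets. Note that $1/N\in\mc A$. Put $\chi=1$ if $\alpha<1$ and $\chi=0$ otherwise. Laplace's method, Theorem \ref{Tbe} and Taylor's formula in $\eps$ give
\[
\Lambda_j+\fb_j=-\tfrac12\ln(NT)+\chi\big(\tfrac12-\beta\big)\ln\tau+b_j,\qquad\fe_j=-\chi\frac{c_\beta}2\ln\tau+e_j .
\]
Here $b_j/NT$ and $e_j/N^2T$ belong to $\mc A[p]$, with limits $V_j^*$ and $0$. Together with Stirling's formula, the logarithms produce $\mathfrak c_1$ and $\mathfrak c_0$.

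By the Euler--Maclaurin formula, $\sum_{a=m+1}^{m'}b_j(p_a)=I_j(s_{m'})-I_j(s_m)+O(N^{-K})$, with a finite sum
\[
I_j(s)=\frac1h\int_0^sb_j-\frac h{24}b_j'(s)+\dots\ \in N^2T\mc A[p].
\]
Put $G_j=I_{j-1}-I_j+e_{j-1}+e_j$. Up to $O(N^{-K})$, the contribution of the $b_j$ and $e_j$ to \eqref{main} is
\[
(I_g+e_g)(\kappa)-(I_0-e_0)(-\kappa)+\sum_{j=1}^g\ln\big(e^{G_j(s_{m_j})}+e^{G_j(s_{m_j}+h)}\big).
\]
The point $\hat\sigma_j=-\kappa+\nu_jh$ is a zero of $\Delta_j/NT\in\mc A[p]$, whose limit has a simple zero at $\sigma_j$. Solving order by order shows that $\hat\sigma_j\in\mc A$. We include $G_j(\hat\sigma_j)$ in $X_N$. We let $-P_j(z)$ be a Taylor polynomial of high enough degree of $G_j(\hat\sigma_j+hz)-G_j(\hat\sigma_j)$.

The coefficient of $z^r$ in $P_j$ lies in $N^{2-r}T\mc A$. For $r=2$ it is $\kappa d_jT(1+o(1))$. For $r=1$ it lies in $N^{-1}T\mc A$, because $hG_j'-\Delta_j\in N^{-1}T\mc A[p]$ and $\Delta_j(\hat\sigma_j)=0$. Since $s_{m_j}=\hat\sigma_j-h\{\nu_j\}$, the claim follows.\qed

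\noindent{\it Proof of Corollary \ref{Ccrit} --- }
(i) By evenness in $\eps$,
\[
\Lambda_j+\fb_j=-\ln N+\tau N^2V_j^*(p)+\mathsf f(x)+O(N^{-2}),\qquad\fe_j=\mathsf E\big(\tau/V''(x)\big)+O(N^{-2}),
\]
where $x=(V_j')^{-1}(p)$. Since $\nu_j=N\varrho_j+O(N^{-1})$, we may keep in \eqref{sumfill} only the two values $n_j=N\varrho_j+z$ of the statement. The midpoint rule gives
\[
\sum_{a=m+1}^{m'}V_j^*(p_a)=\frac1h\int_{s_m}^{s_{m'}}V_j^*-\frac h{24}\big[(V_j^*)'\big]_{s_m}^{s_{m'}}+O(h^3).
\]
We expand at $s_{n_j}=\sigma_j+hz$. With $D=V_{j-1}^*-V_j^*$, the terms depending on $z$ are
\[
\tau N^2\Big[\frac h2D'(\sigma_j)z^2+\frac{h^2}{24}D''(\sigma_j)(4z^3-z)\Big]+\big[\mathsf f(x_{j-1}^+)-\mathsf f(x_j^-)\big]z+O(N^{-1}).
\]
Since $(V_j^*)'=x$ and $(V_j^*)''=1/V''(x)$, they give $\Theta_j$. The other terms and Stirling's formula give the rest.

(ii) By Theorem \ref{Tbe}(ii), the functions $\fb_j$ and $\fe_j$ are $O(N^{-\infty})$. Up to a relative error $O(e^{-cNT})$, the integral $\int e^{-NT[V(x)-px]}\dd x$ equals $e^{\Lambda_{j-1}(p)}+e^{\Lambda_j(p)}$ if $|p-\sigma_j|\le\eta$ with $1\le j\le g$. It equals $e^{\Lambda_j(p)}$ on the rest of $[\sigma_j,\sigma_{j+1}]$. In the first case, one of the two terms dominates by a factor $e^{cT}$ at every $p_a$ except possibly $p_{m_j+1}$. The claim now follows from \eqref{main}.\qed

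\subsection{On the assumptions}\label{Ssharp}

Take $\beta=1$ and $V=V_0$ quadratic. By (A4), the remainder in \eqref{main} is exactly $\sum_{i>N}(i-N)\ln(1-q^i)$, with $q=e^{-cT/N}$. Its modulus is at least $e^{-2cT}$. It is therefore not $O(N^{-\infty})$ when $T=O(\ln N)$.

Take next the critical potential $V(x)=x^4/4$, with $\alpha=4$. Here $\Phi_p(x)\ge c(x-x(p))^4$, and the points $x(p_a)$ are $c/N$ apart. Independent particles with densities proportional to $e^{-NT\Phi_{p_a}}$ are thus ordered and $c/N$ apart with probability tending to one. Hence \eqref{ordered} gives
\[
\ln Z_N[V]=\tfrac34N^5\sum_a|p_a|^{4/3}+O(N^2).
\]
For odd $N$, the expansion of this sum contains the term $\frac32(2\kappa)^{4/3}\zeta(-\frac43)N^{11/3}$, where $\zeta$ is the Riemann zeta function. Such a power does not occur in Corollary \ref{Call}.

\appendix
\section{Classical results used in the analysis}

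\begin{itemize}
\item[(A1)] {\it The FKG inequality} \cite{KR}. Let $\rho$ be a probability density on $\R^n$ with $\rho(x\vee y)\rho(x\wedge y)\ge\rho(x)\rho(y)$. Then square-integrable, coordinatewise non-decreasing functions have non-negative covariance.

The condition on $\rho$ is stable under products. It holds for functions of one coordinate, and for log-concave functions of $y_b-y_a$ such as $e^{-u(y_b-y_a)}\mathbf 1_{y_b>y_a}$. A bounded function $X$ which is non-decreasing only on an open set $\Omega$ carrying $\rho$ is also allowed. Indeed, one extends it by $\sup\{X(y'):y'\in\Omega,\ y'\le y\}$, with the value $\inf_\Omega X$ if this set is empty.

\item[(A2)] {\it Hermite zeros} \cite[Chapter VI]{Sz}. The zeros $t_j$ of the Hermite polynomial $H_M$ satisfy $|t_j|\le\sqrt{2M+1}$ and $\sum_{i\ne j}(t_j-t_i)^{-1}=t_j$. The points $z_j=t_j/(4\sqrt{2M+1})$ therefore lie in $[-\frac14,\frac14]$ and satisfy $|\sum_{i\ne j}(z_j-z_i)^{-1}|\le12M$.

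\item[(A3)] {\it Mehta's integral} \cite[Chapter 17]{Me}. For $\beta>0$,
\[
\int_{\R^n}\prod_{a<b}|y_a-y_b|^{2\beta}e^{-|y|^2/2}\,\dd^ny=(2\pi)^{n/2}\prod_{j=1}^n\frac{\Gamma(1+j\beta)}{\Gamma(1+\beta)} .
\]

\item[(A4)] {\it The Gaussian sinh model} \cite[Appendix D]{BGK}. Let $\beta=1$ and $v_{p,\eps}(y)/\tau=y^2/2t$. In the normalisation \eqref{Fn},
\[
e^{F_n}=\prod_{i=1}^{n-1}(1-q^i)^{n-i},\qquad q=e^{-4\pi^2\omega_1\omega_2t}.
\]

\item[(A5)] {\it The method of continuity} \cite[Theorem 5.2]{GT}. Let $A_0,A_1$ be bounded operators on a Banach space, and put $A_s=(1-s)A_0+sA_1$. If $\|f\|\le C\|A_sf\|$ for all $f$ and all $s\in[0,1]$, and if $A_0$ is onto, then $A_1$ is onto.
\end{itemize}

\end{document}
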